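\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Feynman Integrand for Electrons in Random Media with Arbitrary End Points in Dimensions One and Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Averaging the path integral of an electron over dense and weak scatterers produces an integrand that contains the exponential of a Brownian self-intersection local time. Grothaus, Riemann and Suryawan realized it as a regular white noise distribution in dimension one, for coinciding start and end point. We construct it as a Hida distribution in dimensions one and two, for all start and end points, all times and all strengths of the disorder. In particular, the propagator is a continuous function of both points. In dimension one we prove that the integrand is a regular distribution if and only if the two points coincide. The proofs use a maximum principle for electrical networks and an exterior complex scaling of the random potential.
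\end{abstract}

\section{Introduction}

The physical system behind this paper is an electron moving in $\R^d$ among many weak scatterers. Edwards and Gulyaev \cite{EG64} averaged its path integral over the positions of the scatterers. When the correlation length of the medium tends to zero, the averaged propagator becomes, in units with $\hbar=m=1$, the informal expression
\[
\int\exp\Big(\frac i2\int_0^T|\dot x(t)|^2\,dt-g\int_0^T\!\!\int_0^T\delta(x(t)-x(s))\,ds\,dt\Big)\,\mathcal D(x).
\]
The paths run from $x_0$ to $x_T$, and $g>0$ measures the disorder. White noise analysis aims to define the integrand itself, as a generalized function whose expectation is the propagator \cite{HKPS93}. The complex scaling of Cameron and Doss \cite{Cam60,Dos80}, see also \cite{GSV09}, absorbs the kinetic energy by replacing the path with $x_0+\sqrt i\,B$, where $B$ is a Brownian motion. This gives the Feynman-Kac-Cameron-Doss integrand
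\begin{equation}\label{FKCD}
\exp\Big(-g\int_0^T\!\!\int_0^T\delta\big(\sqrt i(B_t-B_s)\big)\,ds\,dt\Big)\cdot\delta_{x_T}\big(x_0+\sqrt i\,B_T\big).
\end{equation}

Grothaus, Riemann and Suryawan \cite{GRS14} proved that \eqref{FKCD} belongs to the space $\cG'$ of regular distributions if $d=1$ and $x_0=x_T$. Their Wick formula replaces $B$ by a Brownian bridge. For $x_0\ne x_T$ this bridge would have to end at the non-real point $i^{-1/2}(x_T-x_0)$, and its self-intersection local time would have no pathwise meaning. The closest later work known to us is by Gu, Komorowski and Ryzhik \cite{GKR18}. For $d=1,2$ and small times they express the Fourier transform of the averaged wave function through the first factor of \eqref{FKCD}; their formula does not pin the end point. For the heat equation in $d=2$, Matsuda \cite{Mat20} related the self-intersection local time of the real bridge to the density of states.

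Our main result, Theorem \ref{main}, states that \eqref{FKCD} is a Hida distribution for $d=1,2$, all $x_0,x_T\in\R^d$ and all $g,T>0$. In $d=2$ the first factor carries Varadhan's renormalization. The integrand lies in $\cG'$ when $x_0=x_T$. For $d=1$ and $x_0\ne x_T$ it never does, so the restriction on the end points in \cite{GRS14} is necessary for the conclusion drawn there. We do not settle $d=3$.

For $d=1$ we expand in $g$ and read each term as an electrical network. This view of Feynman graphs is classical, see e.g.\ \cite{JSO99}. The voltage lies between $0$ and $1$, and this controls the continuation to complex end points. For $d=2$ an expansion can be used only for short times. We restore the random potential and deform the configuration space as in exterior complex scaling \cite{Sim79}. The deformed potential is nearly skew-adjoint, and the two-constants theorem turns this into enough integrability to compose many short time steps. The ultraviolet cutoff is handled by the argument of Nelson and Varadhan \cite{Nel66,Var69}, which plays a logarithmic divergence against a polynomial rate of convergence.

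Section 2 recalls white noise analysis and defines the product in \eqref{FKCD}. Sections 3 and 4 contain the estimates for $d=1$ and $d=2$. Section 5 gives the main theorem and the propagator, and Section 6 lists what remains open.

\section{White Noise Analysis}

\subsection{Hida Distributions and Regular Distributions}

We refer to \cite{HKPS93,PT95} for this subsection. Let $\mu$ be the white noise measure on $\cS'(\R;\R^d)$ and $B$ the associated Brownian motion. The pairings $\langle\cdot,\cdot\rangle$, $x\cdot y$ and $x^2=x\cdot x$ are bilinear. For a function $\xi$, $|\xi|$ is its $L^2$ norm, and $e_\xi=\exp(\langle\cdot,\xi\rangle-\frac12\langle\xi,\xi\rangle)$. We have inclusions $L^2(\mu)\subset\cG'\subset(\cS)'$, where $(\cS)'$ is the space of Hida distributions. An element $\Xi\in(\cS)'$ is determined by its $S$-transform $S\Xi(\xi)=\langle\!\langle\Xi,e_\xi\rangle\!\rangle$, $\xi\in\cS(\R;\C^d)$.

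\begin{thm}[\cite{PS91,HKPS93}]\label{PS}
Let $F:\cS(\R;\C^d)\to\C$ be entire on complex lines, with $|F(\xi)|\le C\exp(C\|\xi\|^2)$ for a continuous norm. Then $F$ is the $S$-transform of a unique Hida distribution. If a sequence of such functions converges pointwise and obeys a common bound of this form, then the distributions converge in $(\cS)'$.
\end{thm}

We shall use the norm $\|\xi\|_*=\int(1+|\omega|)|\hat\xi(\omega)|\,d\omega$, where $\xi(t)=\int e^{i\omega t}\hat\xi(\omega)\,d\omega$. The space $\cG$ is defined by the norms $\|\psi\|_q^2=\sum_n n!\,2^{qn}|\psi^{(n)}|^2$, $q\ge0$, where the $\psi^{(n)}$ are the chaos kernels. Multiplication is continuous on $\cG$, and Donsker's delta function $\delta(B_T)$ lies in $\cG'$. Since $\|e_\xi\|_q^2=\exp(2^q|\xi|^2)$, every $\Xi\in\cG'$ satisfies
\begin{equation}\label{regbound}
|S\Xi(\xi)|\le C\exp(C|\xi|^2).
\end{equation}

\subsection{The Exponential Factor}

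Let $p_t(y)=(2\pi t)^{-d/2}e^{-y^2/2t}$ for $y\in\C^d$, and put
\[
I_\ep=\int_{0<s<t<T}p_\ep(B_t-B_s)\,ds\,dt,\qquad z=-2g\,i^{-d/2},\qquad \sqrt i=e^{i\pi/4}.
\]
As in \cite{GRS14} we approximate $\delta$ by the free Schr\"odinger kernel. The first factor of \eqref{FKCD} then becomes $\Phi_\ep=e^{zI_\ep}$. For $d=1$, $I_\ep\to I$ and $\Phi_\ep\to\Phi=e^{zI}$ in $L^2(\mu)$ \cite{GRS14}. For $d=2$ we set
\[
I=\lim_{\ep\downarrow0}(I_\ep-c_\ep T),\qquad c_\ep=\frac1{2\pi}\int_0^\infty\frac{e^{-t}}{t+\ep}\,dt,\qquad\Phi=e^{zI}=e^{2igI}.
\]
Up to an additive constant, $I$ is the renormalized self-intersection local time. The limit exists in every $L^q(\mu)$, $q<\infty$, and $\E e^{c|I|}<\infty$ for some $c>0$ \cite{Var69,LG94,Che10}. In both dimensions $|\Phi|\le1$.

\subsection{Product with a Complex-scaled Donsker's Delta Function}

A \emph{wave packet} is a function $f(x)=\exp(-\kappa x^2+b\cdot x)$ with $b\in\C^d$ and $\Re\kappa>0>\Im\kappa$. These are the isotropic Gaussians that decay on both $\R^d$ and $\sqrt i\,\R^d$.

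\begin{defi}\label{product}
Let $Z\in L^2(\mu)$. A family $(\Xi_x)_{x\in\R^d}$ in $(\cS)'$ is the product $Z\cdot\delta_x(\sqrt iB_T)$ if, for every $\xi$, the function $x\mapsto S\Xi_x(\xi)$ is continuous, grows at most exponentially, and satisfies
\begin{equation}\label{kernel}
\int_{\R^d}S\Xi_x(\xi)f(x)\,dx=\E\big[Z\,f(\sqrt iB_T)\,e_\xi\big]\quad\text{for all wave packets }f.
\end{equation}
\end{defi}

Fixing $\kappa$ and letting $b$ run through $i\R^d$ shows that there is at most one such family. The integrand \eqref{FKCD} is the case $Z=\Phi$, $x=x_T-x_0$. To verify \eqref{kernel} we continue analytically in the sector
\[
\Sigma=\{\alpha\in\C:\ \tfrac12\le|\alpha|\le2,\ -\tfrac\pi4\le\arg\alpha\le\tfrac\pi8\}.
\]

\begin{lem}\label{rotate}
Let $F$ be continuous on $\Sigma\times\R^d$, holomorphic in $\alpha$ in the interior of $\Sigma$, and bounded by $Ce^{C|x|}$. Suppose that $F(\alpha,x)=F(1,\alpha x)$ for real $\alpha$, and that $F(1,\cdot)$ is a density of the complex measure $\E[Z;B_T\in\cdot\,]$, where $Z\in L^1(\mu)$. Then, for every wave packet,
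\[
\int i^{-d/2}F(i^{-1/2},x)f(x)\,dx=\E[Zf(\sqrt iB_T)].
\]
\end{lem}
\begin{proof}
For some $c>0$ we have $\Re(i\kappa\alpha^2)>0$ whenever $-\pi/4\le\arg\alpha\le c$. On this part of $\Sigma$ the integral $\int\alpha^dF(\alpha,x)f(\sqrt i\alpha x)\,dx$ is continuous in $\alpha$, and holomorphic in the interior. For real $\alpha$ it equals $\E[Zf(\sqrt iB_T)]$. Hence it is constant.
\end{proof}

\begin{lem}\label{diagonal}
If $Z$ is bounded and the product of Definition \ref{product} exists, then $\Xi_0\in\cG'$.
\end{lem}
\begin{proof}
Let $f_\ep(x)=(\kappa/\pi)^{d/2}e^{-\kappa x^2}$ with $\kappa=e^{-i\pi/4}/\ep$. By \eqref{kernel}, the $S$-transform of $Z_\ep=Zf_\ep(\sqrt iB_T)$ tends to $S\Xi_0$. Also $|Z_\ep|\le Cp_{\ep/\sqrt2}(B_T)$. The chaos kernels of $p_t(B_T)$ are those of $\delta(B_T)$ multiplied by numbers in $[0,1]$. By the Cauchy--Schwarz inequality and the continuity of multiplication on $\cG$,
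\[
|\E[Z_\ep\psi]|^2\le C\,\E[p_{\ep/\sqrt2}(B_T)|\psi|^2]\le C\|\psi\|_q^2
\]
with $C,q$ independent of $\ep$. So $Z_\ep$ has a weak limit point in $\cG'$, which must be $\Xi_0$.
\end{proof}

\section{Self-intersection Local Time in Dimension One}

\subsection{Expansion in Electrical Networks}

A \emph{link} is a point of $\Delta=\{(s,t):0<s<t<T\}$. Let $\ell=((s_j,t_j))_{j\le n}\in\Delta^n$ have $2n$ distinct ends, and let $\ep\ge0$. In $L^2(\R)\oplus\R^n$ consider the linearly independent vectors
\[
f_0=(\1_{[0,T)},0),\qquad f_j=(\1_{[s_j,t_j)},\sqrt\ep\,\mathbf e_j),\quad 1\le j\le n.
\]
Let $\Gamma$ be their Gram matrix, $Q$ the orthogonal projection onto their span, and $h$ the vector in this span with $\langle h,f_j\rangle=\delta_{0j}$. Put $D_\ep(\ell)=\det(2\pi\Gamma)^{-1/2}$, which increases to $D_0(\ell)$ as $\ep\downarrow0$. We identify $\xi$ with $(\xi,0)$ and define
\begin{equation}\label{series}
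F_\ep(a,\xi)=\sum_{n\ge0}\frac{z^n}{n!}\int_{\Delta^n}D_\ep(\ell)\exp\Big(-\frac12\langle ah-Q\xi,ah-Q\xi\rangle\Big)\,d\ell .
\end{equation}
Write the first component of $h$ as $\dot\varphi$, with $\varphi(0)=0$. Then $\varphi$ is the voltage along a wire $[0,T]$ in which each $s_j$ is joined to $t_j$ by a resistance $\ep$.

\begin{lem}\label{maxprinciple}
We have $0\le\varphi\le1$. If $\Re a^2\ge0$ and $\xi$ has bounded variation, the exponential in \eqref{series} has modulus at most
\[
\exp\big(|a|\,\|\xi\|_V+\tfrac12|\xi\1_{[0,T)}|^2\big),\qquad \|\xi\|_V=|\xi(T-)|+\int_{(0,T)}|d\xi|.
\]
\end{lem}
\begin{proof}
The vector $h$ has the least norm among all solutions of $\langle h,f_j\rangle=\delta_{0j}$. So $\varphi$ is the unique minimizer of
\[
\int_0^T\dot\varphi^2\,dt+\ep^{-1}\sum_j(\varphi(t_j)-\varphi(s_j))^2,\qquad\varphi(0)=0,\quad\varphi(T)=1.
\]
For $\ep=0$ the sum is replaced by the constraints $\varphi(s_j)=\varphi(t_j)$. Truncation to $[0,1]$ preserves the constraints and does not increase the energy, so $0\le\varphi\le1$. Integration by parts gives $|\langle h,\xi\rangle|\le\|\xi\|_V$. Now expand the square in \eqref{series}.
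\end{proof}

Let $\fm$ be the measure on $\bigcup_n\Delta^n$ with density $|z|^nD_0(\ell)/n!$ on $\Delta^n$. For $A,A'\subset\Delta$ let $\fm(A,A')$ be the mass of the configurations with one link in $A$ and another link in $A'$. Let $\Delta(U)$ be the set of links with an end in $U\subset[0,T]$.

\begin{lem}\label{mass}
For every value of $|z|$ the measure $\fm$ is finite. For $\varrho\le T/2$ and $U\subset(0,T-\varrho)$ in the second bound,
\[
\fm(\Delta(U),\Delta(U'))\le C|U||U'|,\qquad \fm\big(U\times(T-\varrho,T),\Delta(U')\big)\le C|U|\varrho^{1/2}|U'|.
\]
\end{lem}
\begin{proof}
Let $\cL(U)$ be the supremum over all levels of the local time accumulated during $U$. For Brownian motion the strong Markov property gives $P(\cL([0,t])\ge k)\le P(\cL([0,t])\ge1)^k$. The last probability tends to $0$ with $t$. By subadditivity and independence, $\cL=\cL([0,T])$ has all exponential moments. By scaling, $\|\cL([0,\varrho])\|_{L^2}=C\varrho^{1/2}$. The two halves of the bridge $X_t=B_t-tB_T/T$, the second one reversed, have bounded densities with respect to Wiener measure. So $\cL$ has all exponential moments for $X$ as well, and $\|\cL([T-\varrho,T])\|_{L^2}\le C\varrho^{1/2}$.

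For $\ep>0$ we have $D_\ep(\ell)=p_T(0)\,\E\prod_jp_\ep(X_{t_j}-X_{s_j})$. Put $I_\ep^X(A)=\int_Ap_\ep(X_t-X_s)\,ds\,dt$. The occupation formula gives $I^X_\ep(\Delta(U))\le|U|\cL$ and $I^X_\ep(U\times U'')\le|U|\cL(U'')$. By monotone convergence the total mass of $\fm$ is at most $p_T(0)\E e^{|z|T\cL}$, and
\[
\fm(A,A')\le|z|^2p_T(0)\sup_{\ep>0}\E\big[e^{|z|T\cL}I^X_\ep(A)I^X_\ep(A')\big].
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{prop}\label{dimone}
Let $d=1$, $\ep\ge0$ and $\Phi_0=\Phi$. The product $\Xi^\ep_x=\Phi_\ep\cdot\delta_x(\sqrt iB_T)$ exists, its $S$-transform is $i^{-1/2}F_\ep(i^{-1/2}x,\xi)$, and $\Xi_x^\ep\to\Xi^0_x$ in $(\cS)'$ as $\ep\downarrow0$. Moreover $\Xi_0^0=i^{-1/2}\Psi\diamond\delta(B_T)$, where $\Psi=\lim_{\ep\downarrow0} e^{zI_\ep^X(\Delta)}$ and $\diamond$ is the Wick product.
\end{prop}
\begin{proof}
By Lemmas \ref{maxprinciple} and \ref{mass}, $F_\ep$ is continuous on $\Re a^2\ge0$, holomorphic in $a$ in the interior, and entire in $\xi$. It obeys the bound of Lemma \ref{maxprinciple} up to a constant independent of $\ep$. By dominated convergence $F_\ep\to F_0$.

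Let $a,\xi$ be real and $\ep>0$, and let $N_j$ be independent standard Gaussians. Under $e_\xi\,d\mu$ the vector $(B_T,(B_{t_j}-B_{s_j}+\sqrt\ep N_j)_j)$ has covariance $\Gamma$ and mean $(\langle\xi,f_j\rangle)_j$. The integrand in \eqref{series} is its density at $(a,0,\dots,0)$. Hence $F_\ep(\cdot,\xi)$ is the density of $\E[\Phi_\ep e_\xi;B_T\in\cdot\,]$. This extends to complex $\xi$ by analyticity and to $\ep=0$ by passing to the limit. Lemma \ref{rotate}, applied to $F_\ep(\alpha x,\xi)$, and Theorem \ref{PS} give the first assertions.

Since $X$ and $B_T$ are independent, $F_\ep(0,\cdot)$ is the product of the $S$-transforms of $e^{zI^X_\ep(\Delta)}$ and $\delta(B_T)$. The limit $\Psi$ exists in $L^2(\mu)$ by \cite{GRS14}, and the last assertion follows.
\end{proof}

\subsection{Loss of Regularity for Distinct End Points}

\begin{prop}\label{notregular}
If $d=1$ and $x\ne0$, then $\Xi^0_x\notin\cG'$.
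\end{prop}
\begin{proof}
By symmetry let $x>0$, and put $a=i^{-1/2}x$. Since $\Psi\ne0$, there is a real $\eta\in C_c^\infty((0,T))$ with $F_0(0,\eta)\ne0$. Fix $\vartheta>0$, and for small $u>0$ put
\[
\chi=\1_{[0,u)},\qquad\xi_u=\eta+i\vartheta u^{-1}\chi,\qquad b=a-i\vartheta .
\]
We claim that, as $u\downarrow0$,
\begin{equation}\label{asymp}
F_0(a,\xi_u)=u^{7/2}e^{-b^2/2u}(c+o(1)),\qquad c\ne0.
\end{equation}
This suffices. If $\Xi^0_x\in\cG'$, then \eqref{regbound} holds for $F_0(a,\cdot)$, and it extends to $\xi_u$ by mollification and dominated convergence. But $-\Re b^2=\sqrt2\,x\vartheta+\vartheta^2$ and $|\xi_u|^2=|\eta|^2+\vartheta^2/u$, which contradicts \eqref{asymp} for small $\vartheta$.

\emph{Step 1: localization.} Let $V=|\chi-Q\chi|^2=u-|Q\chi|^2$. Taking real parts, we find that the exponential in \eqref{series}, multiplied by $e^{b^2/2u}$, has modulus at most
\begin{equation}\label{local}
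C\exp\Big(-\frac{x\vartheta(1-\varphi(u))}{\sqrt2\,u}-\frac{\vartheta^2V}{2u^2}\Big)\le C.
\end{equation}
Put $\varrho=u^{19/10}$, $U_1=(u-\varrho,u+\varrho)$ and $U_2=(T-\varrho,T)$. If $U_1$ contains no end of a link, then $Q\chi$ is constant on $U_1$, so $V\ge\varrho/2$. If $U_2$ contains none, then on $U_2$ the function $Q\chi$ equals its coefficient along $f_0$. This coefficient is $\langle\chi,h\rangle=\varphi(u)$, so $V\ge\varrho\,\varphi(u)^2$. In both cases \eqref{local} is at most $C\exp(-cu^{-1/10})$, and these configurations are negligible.

\emph{Step 2: a single link matters.} By Lemma \ref{mass}, the configurations with two different links meeting $U_1$ and $U_2$ have mass $O(\varrho^2)=o(u^{7/2})$. Those with a link in $U_1\times U_2$ and another link meeting $(0,2u]\cup[T-u,T)$ have mass $O(\varrho^{3/2}u)=o(u^{7/2})$. By \eqref{local} we may discard both classes. In the remaining configurations one link $(s,t)$ lies in $U_1\times U_2$, and all other ends lie in $(2u,T-u)$.

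\emph{Step 3: the main term.} The variable $B_T-(B_t-B_s)$ is independent of the increments over the links. So the remaining configurations contribute
\begin{equation}\label{mainterm}
z\int_{U_1\times U_2}p_{s+T-t}\big(a-i\vartheta u^{-1}\min(s,u)\big)\,H_u(s,t)\,ds\,dt .
\end{equation}
Here $H_u(s,t)$ is the series \eqref{series} for the interval $[s,t]$, with $a=0$, test function $\xi_u$, and links restricted to $(2u,T-u)$. Let $Q'$ be the corresponding projection. Functions in its range are constant on $[s,2u)$, so $|u^{-1}Q'\chi|\le\varrho u^{-3/2}\to0$. Mapping $[s,t]$ affinely onto $[0,T]$ and using dominated convergence, we get $H_u\to F_0(0,\eta)$ uniformly on $U_1\times U_2$.

Substitute $s=u+u^2\sigma$ and $t=T-u^2\tau$, where $|\sigma|,\tau\le u^{-1/10}$. The heat kernel in \eqref{mainterm} equals $(2\pi u)^{-1/2}e^{-b^2/2u}(1+o(1))$ times
\[
e^{b^2(\sigma+\tau)/2}\quad\text{if }\sigma\ge0,\qquad e^{b^2\tau/2-(a^2+\vartheta^2)|\sigma|/2}\quad\text{if }\sigma<0,
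\]
uniformly in $\sigma,\tau$. Since $\Re b^2<0<\Re(a^2+\vartheta^2)$, this function is integrable. We obtain \eqref{asymp} with
\[
c=\frac{zF_0(0,\eta)}{\sqrt{2\pi}}\cdot\frac{-2}{b^2}\Big(\frac2{a^2+\vartheta^2}-\frac2{b^2}\Big)\ne0.\qedhere
\]
\end{proof}

\section{Complex Scaling in Dimension Two}

In this section $d=2$. The letters $c_0,C_0$ denote absolute constants. Unless stated otherwise, $c,C$ depend only on $g$, $T$ and the parameters $\theta,\tau,q$ introduced below.

\subsection{A Deformed Heat Kernel}

Let $0<\theta\le1/10$ and $r\ge1$. Let $\alpha,\beta\in\Sigma$ with $\arg\beta\ge\theta-\pi/4$. Fix a smooth odd function $\psi_1$ with $0\le\psi_1'\le1$, $\psi_1'=1$ on $[-1,1]$ and $\psi_1'=0$ outside $[-2,2]$. Put $\psi(s)=r\psi_1(s/r)$ and, for $y\in\R^2$,
\[
w(y)=(y_1-\psi(y_1),y_2),\qquad\gamma(y)=\alpha(\psi(y_1),0)+\beta w(y),\qquad J=\det\gamma'.
\]
If $x=(x_1,0)$ with $0\le x_1\le r$, then $\gamma(x)=\alpha x$ and $J(x)=\alpha\beta$.

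For $y,y'\in\R^2$ write $u=y-y'$, $\sfd=|w(y)-w(y')|$ and $\rho^2=(\gamma(y)-\gamma(y'))^2$. For some $\vartheta\in[0,1]$ we have
\[
\rho^2=(\vartheta\alpha+(1-\vartheta)\beta)^2u_1^2+\beta^2u_2^2,\qquad \sfd^2=(1-\vartheta)^2u_1^2+u_2^2.
\]
From $\Re b^2=(\Re b+\Im b)(\Re b-\Im b)$ and $|\psi|\le2r$ we obtain
\begin{equation}\label{geom}
c_0|u|\le|\rho|\le C_0|u|,\qquad\Re\rho^2\ge c_0\theta\,\sfd^2,\qquad\sfd\ge\max(|u_2|,|u|-4r).
\end{equation}
Thus the kernel
\[
P_t(y,y')=J(y)^{1/2}\,p_t(\gamma(y)-\gamma(y'))\,J(y')^{1/2}
\]
is bounded by $C_0t^{-1}\exp(-c_0\theta\sfd^2/t)$. By Schur's test, the operator $P_t$ on $L^2(\R^2)$ is norm continuous in $(\alpha,\beta)$, and holomorphic in the interior.

For real $\alpha,\beta$ the operator $P_t$ is the heat semigroup in the coordinates $\gamma$. With $j=\partial_1\gamma_1$, its generator is
\[
A=\tfrac12\partial_1j^{-2}\partial_1+\tfrac12\beta^{-2}\partial_2^2+\tfrac12j^{-1/2}\big(j^{-1}(j^{-1/2})'\big)' .
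\]
For $\arg\alpha>-\pi/4$ this formula defines a holomorphic family of sectorial forms on $H^1(\R^2)$. Hence $P_t=e^{tA}$ by analytic continuation. Since $\Re j^{-2}\ge0$ and $\Re\beta^{-2}\ge0$,
\begin{equation}\label{diss}
\|P_t\|\le e^{C_0t}.
\end{equation}
We prove all estimates for $\arg\alpha>-\pi/4$. Their constants do not depend on $\alpha$, and they extend to $\arg\alpha=-\pi/4$ by continuity.

For $\nu=\Re\la\ge1$ the Laplace transform of the kernel $P_t$ is
\[
G_\la(y,y')=\pi^{-1}J(y)^{1/2}K_0(\sqrt{2\la}\,\rho)J(y')^{1/2},
\]
where $K_0$ is the Bessel function. For $N=2,4,8,\dots$ let $\Pi=\Pi_N$ be convolution with $N^2\chi(N\,\cdot)$, where $\chi$ is a smooth even probability density supported in the unit disc. We write $G^N_\la$ for any of $\Pi G_\la\Pi$, $\Pi G_\la$ and $G_\la\Pi$. Put
\[
H_\la=G_\la-G_1,\qquad H^N_\la=\Pi H_\la\Pi,\qquad \widetilde G_\la=|G_\la|\,e^{c_0\sqrt{\theta\nu}\,\sfd}.
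\]
For a kernel, $\|\cdot\|_j$ denotes the $L^j$ norm in one variable, maximized over the other variable and over the two choices of variable. Composition with $\Pi$ does not increase it.

\begin{lem}\label{green}
Let $M=C_0\theta^{-1/2}$ and $j\in\{1,2,3,4\}$. With suitable absolute constants,
\begin{gather}
\|\widetilde G_\la\|_j^j\le M/\nu,\label{low}\\
\|\widetilde G_\la\|_j^j\le Cr|\la|^{-1/2},\qquad\|\widetilde G_\la\|_2^2\le Cr|\la|^{-3/4},\label{high}\\
|H_\la|\le C_0\log(2+|\la|),\qquad H_\la(y,y)=-J(y)\log\la/2\pi,\label{tad}\\
\|G^N_\la-G_\la\|_j+\sup_y|H_\la^N(y,y)-H_\la(y,y)|\le C|\la|^{C_0}N^{-c_0}.\label{rate}
\end{gather}
\end{lem}
\begin{proof}
The arguments of $\la$ and $\rho^2$ lie in $[-\pi/2,\pi/2]$, where the cosine is concave. With $s=|\la|^{1/2}|u|$, \eqref{geom} therefore gives
\[
\Re(\sqrt{2\la}\,\rho)\ge c_0\,s\,\big(\nu/|\la|+\theta\,\sfd^2/|u|^2\big).
\]
By the inequality of arithmetic and geometric means, half of the right side absorbs the weight in $\widetilde G_\la$. For $\Re b\ge0$ we have $|K_0(b)|\le C_0\,k(|b|)e^{-\Re b}$, where $k(s)=\min(s^{-1/2},s^{-1/8})$. Use polar coordinates for $u$. Since $\sfd\ge|u_2|$, the angular integral is at most $C_0(\theta s)^{-1/2}$. Thus
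\[
\|\widetilde G_\la\|_j^j\le\frac{C_0}{\sqrt\theta\,|\la|}\int_0^\infty k(s)^js^{1/2}e^{-c_0\nu s/|\la|}\,ds .
\]
As $k(s)^js^{1/2}\le1$, this proves \eqref{low}. In the region $|u|\ge8r$ we have $\sfd\ge|u|/2$, so this region contributes at most $C/|\la|$. Restricting the integral above to $s\le8r|\la|^{1/2}$ proves \eqref{high}.

The formulas \eqref{tad} follow from the logarithmic singularity of $K_0$ at $0$. Since $K_0'(b)+1/b$ is bounded on $\Re b\ge0$, the kernel $H_\la$ is Lipschitz with constant $C_0|\la|$. Both gradients of $G_\la$ are bounded by $C_0|\la|(1+|u|^{-1})\exp(-c_0|u||\la|^{-1/2})$. Hence $\|G_\la^N-G_\la\|_1\le C|\la|^{C_0}/N$. Interpolation with $\|G_\la\|_8\le C|\la|^{C_0}$ gives \eqref{rate}.
\end{proof}

\subsection{The Random Evolution for Short Times}

Let $W$ be a real white noise on $\R^2$, defined on an auxiliary probability space. Let $L\ge10r$ and $\Lambda=\{|y|\le L\}$. Consider a bounded Borel function $\sigma$ and a potential $v(t,y)=\int e^{i\omega t}\hat v(\omega,y)\,d\omega$. Both are complex valued and vanish for $y\notin\Lambda$. Put $\|v\|=\int\sup_y|\hat v(\omega,y)|\,d\omega$ and
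\[
V_N(t)=\Pi\big(\sigma W-\sigma^2c^N+v(t,\cdot)\big)\Pi,\qquad c^N(y)=(\Pi G_1\Pi)(y,y).
\]
This is a random Hilbert--Schmidt operator whose norm has Gaussian tails. Let $U_N(t,s)$ be the evolution generated by $A+V_N(t)$, defined by its Dyson series around $P_t$.

If $\sigma$ is purely imaginary, then $\Pi\sigma W\Pi$ is skew-adjoint. Since $|c^N|\le C_0\log N$, \eqref{diss} gives in this case
\begin{equation}\label{contr}
\|U_N(t,s)\|\le\exp\big((t-s)(C_0+\|v\|+C_0\|\sigma\|_\infty^2\log N)\big).
\end{equation}
The kernels $P_t$ and $V_N(t)$ are symmetric. So the transpose $U_N(t,s)^\top$ is an evolution of the same kind, with time reversed in $v$.

For $0<\tau\le T$, $q\ge2$ and a random function $Y(t)$ with values in $L^2(\R^2)$ or in the bounded operators, put
\[
\tn{Y}^2=\int_{\tau/4}^\tau\big(\E\|Y(t)\|^q\big)^{2/q}\,dt .
\]

\begin{prop}\label{short}
There are absolute constants $\ep_0,\ep_1>0$ with the following property. Suppose that $q\tau\theta^{-1/2}\|\sigma\|_\infty^2\le\ep_0$. Let $s\in\R$ and $|x|\le r$. Let $Y_N(t)$ be either the operator $U_N(s+t,s)$ or the vector $U_N(s+t,s)\Pi\delta_x$. Then
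\begin{equation}\label{shortA}
\tn{Y_N}+N^{2\ep_1}\tn{Y_{2N}-Y_N}\le e^{C(L+\|v\|)}.
\end{equation}
In the vector case, let $\sigma,v$ vanish for $|y|>L+1$, and let $Y_N'$ be obtained by setting them to zero for $|y|>L$. Then
\begin{equation}\label{shortB}
\limsup_{N\to\infty}\tn{Y_N-Y_N'}\le e^{-cL^2+C(L+\|v\|)}.
\end{equation}
The constants are locally uniform in $\tau$ and $T$.
\end{prop}
\begin{proof}
Split the Dyson series into terms $Y_N^{n,k}$ of degree $n$ in $\sigma$ and degree $k$ in $v$. The term $n=k=0$ is covered by \eqref{diss}, the pointwise bound on $P_t$, and the analogous bound on its gradient. Let $n+k\ge1$. In the operator case we estimate the Hilbert--Schmidt norm. We take Laplace transforms in $t$ on the line
\[
\Re\la=\nu=n/\tau+\nu_0,\qquad\nu_0=C(L+\|v\|),
\]
with $C$ large.

\emph{Step 1: graphs.} The term $Y_N^{n,k}$ is a sum over at most $2^{n+k}$ words with $n$ letters $\sigma$ and $k$ letters $v$. A counterterm counts as two adjacent letters $\sigma$. Insert the Fourier representation of $v$, and use Minkowski's inequality to fix the word and the $k$ frequencies. Up to a phase, the Laplace transform is then a chain of kernels $G^N_{\la_e}$ separated by the letters. Each $\la_e$ is $\la$ plus one of $k+1$ imaginary constants, and it changes only at a letter $v$. The chain runs from a root $y_0$ to a free end. The root is $x$ in the vector case, and it is integrated over in the operator case.

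To compute the expected squared norm, join the chain to its complex conjugate at the root and at the free end, and integrate over the free end. Wick's theorem gives a sum over pairings of the $2n$ letters $\sigma$, in which paired letters merge into one vertex. If two adjacent letters of a chain are paired, the resulting loop combines with the counterterm to the factor $H^N_{\la_e}(y,y)$. We call such a vertex a tadpole; its two edges both carry $\la_e$. Every pairing thus yields a graph without loops and with degrees at most four. It has $n+2k\ge1$ inner vertices, and it stays connected when the free end is removed.

\emph{Step 2: the bound.} Order the vertices so that the root is first, the free end is last, and every vertex except the root has an earlier neighbour. Integrate them in reverse order. By H\"older's inequality, a vertex with $j$ edges to earlier vertices contributes at most the product of the $j$ norms $\|G^N_{\la_e}\|_j$. Apart from the factors $\sigma$ and $\hat v$, a vertex other than a tadpole therefore contributes at most $M/\nu$. By \eqref{low}--\eqref{tad}, a tadpole contributes at most
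\[
C\log(2+|\la_e|)\,\big(\nu^{-1}r|\la_e|^{-1/2}\big)^{1/2}\le C(r/\nu)^{1/2}\le M\tau .
\]
For the free end and for one chosen inner vertex we use \eqref{high} instead. Together they contribute at most $Cr^C\la_*^{-9/8}$, where $\la_*=\min_e|\la_e|$. The integral of $\la_*^{-9/8}$ over $\Im\la$ is at most $C(k+1)$. In the operator case, the weight in $\widetilde G$ supplies a factor $\exp(-c_0\sqrt{\theta\nu}(|y_0|-2L)_+)$ on an edge at the root. So the integration over $y_0$ costs at most $CL^2$.

At most $\binom{2n}{l}(2n)^{n-l}$ pairings have $l$ tadpoles. Since $M/\nu\le M\tau/n$, the bounds for the $n$ paired vertices sum to at most $(8M\tau)^n$. Plancherel's theorem now gives
\begin{equation}\label{planch}
\E\int_0^\infty e^{-2\nu t}\|Y_N^{n,k}(t)\|^2\,dt\le CL^C\nu(k+1)\,4^{n+k}\big(8M\tau\|\sigma\|_\infty^2\big)^n\Big(\frac{M\|v\|}{\nu}\Big)^{2k}.
\end{equation}
We may assume $M\|v\|/\nu\le1/8$. For $t\le\tau$ we have $e^{2\nu t}\le e^{2n+2\nu_0\tau}$. Moreover $Y^{n,k}_N(t)$ is a Hilbert space valued polynomial of degree at most $n$ in $W$. By hypercontractivity \cite{Jan97}, its $L^q$ norm is at most $q^{n/2}$ times its $L^2$ norm. Hence
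\[
\tn{Y_N^{n,k}}\le e^{C(L+\|v\|)}\big(C_0q\tau\theta^{-1/2}\|\sigma\|_\infty^2\big)^{n/2}2^{-k},
\]
which is summable if $\ep_0$ is small.

\emph{Step 3: differences.} For $Y_{2N}-Y_N$ the same pairings occur, and each of the two chains is replaced by a difference of products. Telescope the first difference into at most $n+k+1$ terms, and split the second into two. In each resulting graph one edge or one tadpole factor is replaced by its increment from $N$ to $2N$. Take a weighted geometric mean of \eqref{rate} with \eqref{high} or \eqref{tad}. For a small absolute $\ep_1$, the increment then obeys the bound given by \eqref{high} or \eqref{tad}, multiplied by $CN^{-4\ep_1}|\la_e|^{1/100}$. If the increment is used at an inner vertex, take that vertex as the chosen one. The free end and the chosen vertex together contribute at most $Cr^CN^{-4\ep_1}\la_*^{-9/8}$. So \eqref{planch} holds for the difference with an extra factor $(n+k+1)N^{-4\ep_1}$. This proves \eqref{shortA}.

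For $Y_N-Y_N'$, the first chain must visit a point with $|y|>L$. By \eqref{geom}, the sum of $\sfd$ along this chain is at least $L-5r\ge L/2$. Since $w$ is $1$-Lipschitz,
\[
|G^N_\la|\,e^{c_0\sqrt{\theta\nu}\,\sfd}\le e^{2c_0\sqrt{\theta\nu}/N}\,\widetilde G^N_\la,
\]
where $\widetilde G^N_\la$ is the corresponding mollification of $\widetilde G_\la$. So as $N\to\infty$, with $n,k$ fixed, \eqref{planch} gains a factor $\exp(-c_0\sqrt{\theta\nu}L/2)$. Now add $\ep L^2$ to $\nu_0$. The net gain is $\exp(-c_0\sqrt{\theta\ep}L^2/2+2\tau\ep L^2)$, which is $e^{-cL^2}$ for small $\ep$. The sum over $n,k$ is dominated by the bounds of Step 2, and \eqref{shortB} follows.
\end{proof}

\subsection{Arbitrary Times}

Let $\zeta\in\C$, $O\in SO(2)$, $\xi\in\cS(\R;\C^2)$, and $x=(x_1,0)$ with $0\le x_1\le r$. We now choose
\[
\sigma=\zeta J^{-1/2}\1_\Lambda,\qquad v(t,y)=-\dot\xi(t)\cdot O\gamma(y)\,\1_\Lambda(y),
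\]
so that $\|v\|\le C_0L\|\xi\|_*$. Define
\begin{equation}\label{FLN}
F_{L,N}=\frac1{\alpha\beta}\exp\Big(\alpha Ox\cdot\xi(T)-\frac12\int_0^T\xi^2\,dt\Big)\,\E\big\langle\Pi\delta_x,U_N(T,0)\Pi\delta_0\big\rangle .
\end{equation}
This function is continuous in $(\zeta,\alpha,\beta,x,O)$. It is entire in $\zeta$ and $\xi$, and holomorphic in $(\alpha,\beta)$ in the interior. We want to reach the value $\zeta_g=\sqrt{2g}\,e^{i\pi/4}$, for which $\zeta_g^2=z$. Let $D$ be the open $\theta$-neighbourhood of the segment $[0,\zeta_g]$.

\begin{prop}\label{long}
Let $\theta$ be small enough, depending only on $g$ and $T$. Let $\zeta\in D$, $|\alpha-i^{-1/2}|\le\theta$ and $\beta=e^{i\theta}i^{-1/2}$. Then, for all $N$,
\[
\E\big|\langle\Pi\delta_x,U_N(T,0)\Pi\delta_0\rangle\big|\le e^{C(L+\|v\|)}.
\]
\end{prop}
\begin{proof}
Here $J^{-1/2}=e^{i\pi/4}+O(\theta)$. Hence $|\sigma|\le\varsigma$ and $|\Re\sigma|\le\varsigma\theta$, where $\varsigma=C_0(1+\sqrt g)$. Consider the family
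\[
\sigma_b=i\Im\sigma+b\,\theta^{-1}\Re\sigma,\qquad|b|\le2.
\]
It satisfies $|\sigma_b|\le3\varsigma$ and $\sigma_\theta=\sigma$, and it is purely imaginary for $b\in i\R$. The corresponding evolution $U_N^b$ is holomorphic in $b$. Put $m=\lceil\theta^{-3/4}\rceil$ and $\tau=2T/m$. For $0\le t-s\le\tau$ define
\[
X(t,s)=1+\sup_{|b|\le1}\Big(\|U^b_2(t,s)\|+\sum_NN^{\ep_1}\|U^b_{2N}(t,s)-U_N^b(t,s)\|\Big).
\]
Then $\|U^b_N\|\le X$ for $|b|\le1$, and $\|U^b_N-U^b_{N'}\|\le XN'^{-\ep_1}$ for $N'\le N$. For imaginary $b$ apply \eqref{contr} at the level $N'$ given by the first dyadic number $\ge X^{1/\ep_1}$, or at the level $N$ if that is smaller. This gives
\[
\|U^b_N(t,s)\|\le Ce^{\tau\|v\|}X^{C_0\varsigma^2\tau},\qquad b\in[-i,i].
\]
In the half disc $\{|b|<1,\ \Re b>0\}$ the arc has harmonic measure $\frac4\pi\arctan\theta\le2\theta$ at the point $b=\theta$. Since $\log\|U^b_N\|$ is subharmonic,
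\begin{equation}\label{smallpower}
\|U_N(t,s)\|\le Ce^{\tau\|v\|}X(t,s)^\eta,\qquad\eta=C_0\varsigma^2\tau+2\theta .
\end{equation}
We have $3m\eta\le q:=6C_0\varsigma^2T+12$, and $q$ does not depend on $\theta$. On the other hand $\tau\theta^{-1/2}\le2T\theta^{1/4}$. So for small $\theta$, Proposition \ref{short} applies with this $q$ to all the $\sigma_b$. Cauchy's formula on $|b|=2$ then yields $\tn{X(s+\cdot,s)}\le e^{C(L+\|v\|)}$.

Let $t_0=0$ and $t_m=T$. For $0<j<m$ let $t_j$ range over the interval of radius $\tau/8$ around $jT/m$, so that $t_{j+1}-t_j\in[\tau/4,\tau]$. Averaging over these choices, we find times for which the $L^q$ norms of
\[
\|U_N(t_1,0)\Pi\delta_0\|,\qquad\|U_N(T,t_{m-1})^\top\Pi\delta_x\|,\qquad X(t_{j+1},t_j)\quad(1\le j\le m-2)
\]
are all at most $e^{C(L+\|v\|)}$. Factor $U_N(T,0)$ at these times and apply \eqref{smallpower} to the middle factors. Since $2+m\eta\le q$, H\"older's inequality completes the proof.
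\end{proof}

\subsection{Removal of the Cutoffs}

Fix $\theta$ as in Proposition \ref{long}, and so small that $e^{\zeta^2I}\in L^2(\mu)$ for $\zeta$ in a neighbourhood of $\overline D$. This is possible because $\Re\zeta^2=O(\theta)$ on $D$. Fix $0<\zeta_0<\theta$ such that $e^{\zeta_0^2|I|}\in L^2(\mu)$, and such that Proposition \ref{short} applies with $\tau=T$ and $q=2$ whenever $|\zeta|\le\zeta_0$.

\begin{prop}\label{limit}
The limit $F=\lim_{L\to\infty}\lim_{N\to\infty}F_{L,N}$, with $L\in10r+\mathbb N$, exists locally uniformly in each of the following regions:
\begin{itemize}
\item[(a)] $|\zeta|\le\zeta_0$, with all admissible $\alpha,\beta$;
\item[(b)] $\zeta\in D$, with $\alpha=i^{-1/2}$ and $\beta=e^{i\theta}i^{-1/2}$.
\end{itemize}
In (a), and for $\zeta$ in a fixed compact subset of $D$ in (b),
\begin{equation}\label{Ubound}
|F|\le\exp\big(Cr(1+\|\xi\|_*)+C\|\xi\|_*^2\big).
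\end{equation}
\end{prop}
\begin{proof}
The factor in front of the expectation in \eqref{FLN} obeys \eqref{Ubound} and does not depend on $L$, $N$ or $\zeta$. Let $\mathcal F_{L,N}$ be the expectation. In case (a) write it as the average over $t\in[T/4,3T/4]$ of
\[
\E\langle U_N(T,t)^\top\Pi\delta_x,U_N(t,0)\Pi\delta_0\rangle .
\]
Put $\mathcal K_L=\exp(CL(1+\|\xi\|_*))$. Proposition \ref{short} and the Cauchy--Schwarz inequality give $|\mathcal F_{L,N}|\le\mathcal K_L$ and, with $\mathcal F_L=\lim_N\mathcal F_{L,N}$,
\begin{equation}\label{cauchy}
|\mathcal F_{L,2N}-\mathcal F_{L,N}|\le N^{-c}\mathcal K_L,\qquad|\mathcal F_{L+1}-\mathcal F_L|\le e^{-cL^2}\mathcal K_L .
\end{equation}
In case (b), Proposition \ref{long} gives $|\mathcal F_{L,N}|\le\mathcal K_L$ on $D$. For a compact $D'\subset D$, the two-constants theorem provides $\vartheta>0$ such that every bounded holomorphic $f$ on $D$ satisfies
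\[
\sup_{D'}|f|\le\Big(\sup_{|\zeta|\le\zeta_0}|f|\Big)^\vartheta\Big(\sup_D|f|\Big)^{1-\vartheta}.
\]
So \eqref{cauchy} holds on $D'$ with a smaller $c$. Finally, $\sum_Le^{-cL^2}\mathcal K_L\le C\exp(C\|\xi\|_*^2)$.
\end{proof}

\begin{lem}\label{identify}
Let $\alpha,\beta$ be real and $|\zeta|\le\zeta_0$. Then $\E[e^{\zeta^2I}e_\xi;B_T\in\cdot\,]$ has a continuous density, and $F$ is its value at $y=\alpha Ox$.
\end{lem}
\begin{proof}
In this proof constants may depend on all fixed parameters. The conditional expectation of $e_\xi$ given the path on $[0,T]$ is
\[
\exp\Big(\xi(T)\cdot B_T-\frac12\int_0^T\xi^2\,dt-\int_0^T\dot\xi\cdot B\,dt\Big).
\]
Its first two terms match the exponential in \eqref{FLN}. Terms of odd degree in $\sigma$ have mean zero. It therefore suffices to show, for each $n,k$, that
\begin{equation}\label{coef}
\lim_L\lim_N\,\zeta^{-2n}(\alpha\beta)^{-1}\,\E\langle\Pi\delta_x,U_N^{2n,k}(T,0)\Pi\delta_0\rangle
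\end{equation}
depends on $(r,\alpha,\beta,x,O)$ only through $y$, and that as a function of $y$ it is a density of
\begin{equation}\label{moment}
\frac1{n!\,k!}\,\E\Big[I^n\Big(-\int_0^T\dot\xi\cdot B\,dt\Big)^k;\,B_T\in dy\Big].
\end{equation}
Continuity in $y$ then follows from the continuity of $F$ in $(x,O)$. The claim is clear for $n=k=0$, so let $n+k\ge1$.

By Cauchy's estimates and the proof of Proposition \ref{limit}, the limits in \eqref{coef} are locally uniform in $T>0$. We compare Laplace transforms in $T$ on a line $\Re\la=\nu$ with $\nu$ large. All convergence below holds with bounds polynomial in $\la$ and in the frequencies of $\xi$. It thus implies convergence of distributions in $T$.

Before the limit, the transform of \eqref{coef} is a finite sum of graphs as in Proposition \ref{short}, now with a single chain whose two ends are fixed. The same ordering argument bounds these graphs. By \eqref{rate} we may let $N\to\infty$. The exponential weight in $\widetilde G_\la$ absorbs the linear growth of $v$, so we may also let $L\to\infty$. Now change variables by $O\gamma$ at every vertex. By the choice of $\sigma$ and by \eqref{tad}, each inner vertex carries exactly one factor $J$, which is the Jacobian. The two ends carry $\alpha\beta$. The result is the sum $\mathcal D(\la,y)$ of the same graphs on the undeformed plane. Its edges are $G^0_{\la_e}(u)=\pi^{-1}K_0(\sqrt{2\la_e}|u|)$, its tadpole factors are $-\log\la_e/2\pi$, and its potential is $-\dot\xi(t)\cdot y'$. It depends only on $y$.

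In \eqref{moment} replace $I$ by $I_\ep-c_\ep T$, order all the times, and use the Markov property. The Laplace transform is again a sum over words and pairings, but paired letters now sit at two points joined by $p_\ep$. An adjacent pair, together with its counterterm, is the convolution kernel $G^0_{\la_e}p_\ep-c_\ep\delta_0$. We merge it with the next edge. Since $c_\ep=\int G_1^0p_\ep$,
\[
G^0_\la*(G^0_\la p_\ep-c_\ep\delta_0)=G^0_\la*\big((G^0_\la-G^0_1)p_\ep\big)+\int\big(G^0_\la(\cdot-u)-G^0_\la\big)G_1^0(u)p_\ep(u)\,du .
\]
Translations of $G^0_\la$ are H\"older continuous in $L^j(e^{|y'|}dy')$ for $j\le4$, and $\int|u|^cG^0_1p_\ep\to0$ for $c>0$. So this kernel tends to $-(\log\la/2\pi)G^0_\la$ in these spaces. The remaining factors $p_\ep$ only average over small translations of the edges, which do not affect the H\"older bounds. Hence the transform tends to $\mathcal D(\la,y)$ as $\ep\downarrow0$.

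Finally, test \eqref{moment} against a function in $C_c(\R^2)$. By $L^q$ convergence and Brownian scaling, its approximations converge locally boundedly in $T>0$, and the limit is continuous in $T$. So \eqref{coef} and \eqref{moment} agree for every $T>0$.
\end{proof}

\begin{prop}\label{dimtwo}
For $d=2$ the product $\Phi\cdot\delta_x(\sqrt iB_T)$ exists. Its $S$-transform obeys \eqref{Ubound} with $r=1+|x|$.
\end{prop}
\begin{proof}
Let $|\zeta|\le\zeta_0$. By Lemma \ref{identify} and analytic continuation in $(\alpha,\beta)$, the function $F$ depends on $(r,\beta,x,O)$ only through the point $Ox$. Renaming this point $x\in\R^2$, we write $F(\zeta,\alpha,x,\xi)$. For $\alpha=i^{-1/2}$ the same independence holds for all $\zeta\in D$, by analytic continuation in $\zeta$. In both regions $F$ is continuous in $x$ and obeys \eqref{Ubound} with $r=1+|x|$. For $|\zeta|\le\zeta_0$, Lemmas \ref{rotate} and \ref{identify} give
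\[
\int i^{-1}F(\zeta,i^{-1/2},x,\xi)f(x)\,dx=\E\big[e^{\zeta^2I}f(\sqrt iB_T)e_\xi\big]
\]
for every wave packet $f$. Both sides are holomorphic on $D$, so the identity holds at $\zeta_g$, where $e^{\zeta^2I}=\Phi$. By \eqref{Ubound} and Theorem \ref{PS}, $i^{-1}F(\zeta_g,i^{-1/2},x,\cdot)$ is the $S$-transform of a Hida distribution.
\end{proof}

\section{The Feynman Integrand and the Propagator}

Propositions \ref{dimone}, \ref{notregular} and \ref{dimtwo}, together with Lemmas \ref{diagonal} and \ref{maxprinciple}, prove our main result.

\begin{thm}\label{main}
Let $d\in\{1,2\}$, $g,T>0$ and $x_0,x_T\in\R^d$, and put $x=x_T-x_0$.
\begin{itemize}
\item[(i)] The Feynman-Kac-Cameron-Doss integrand \eqref{FKCD}, renormalized if $d=2$, exists in the sense of Definition \ref{product} as a Hida distribution $\Xi_x$. Its $S$-transform is continuous in $x$, and with $C=C(g,T)$,
\[
|S\Xi_x(\xi)|\le\exp\big(C(1+|x|)(1+\|\xi\|_*)+C\|\xi\|_*^2\big).
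\]
\item[(ii)] If $x_0=x_T$, then $\Xi_x\in\cG'$. For $d=1$ it is the distribution constructed in \cite{GRS14}.
\item[(iii)] If $d=1$, then $\Xi_x$ is the limit in $(\cS)'$ of the regularized integrands $\Phi_\ep\cdot\delta_x(\sqrt iB_T)$. It belongs to $\cG'$ if and only if $x_0=x_T$.
\end{itemize}
\end{thm}

The generalized expectation $K(x_T,T;x_0,0)=S\Xi_x(0)$ is the propagator. It is a continuous function of $x_T-x_0$. For $d=1$ it is bounded, and \eqref{series} gives the absolutely convergent formula
\[
K(x_T,T;x_0,0)=\frac1{\sqrt i}\sum_{n\ge0}\frac{(-2g\,i^{-1/2})^n}{n!}\int_{\Delta^n}D_0(\ell)\exp\Big(\frac{i(x_T-x_0)^2}{2R(\ell)}\Big)\,d\ell .
\]
Here $R(\ell)=|h|^{-2}\in(0,T]$ is the effective resistance of the wire $[0,T]$ short-circuited along the links. Thus the propagator is a superposition of free propagators over the times $R\le T$.

If $\Re(1/\kappa)>T$, we may insert the Fourier representation of the wave packet $f$ into \eqref{kernel} at $\xi=0$. This shows that, tested against such wave packets, $K$ is the kernel of the Fourier multiplier $p\mapsto\E[\Phi\exp(i\sqrt i\,p\cdot B_T)]$. Up to a deterministic factor, this is the multiplier that gives the averaged wave function for small times in \cite{GKR18}.

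\section{Conclusion}

In dimensions one and two, the Feynman integrand of the Edwards--Gulyaev model exists with no restriction on the end points, the time or the disorder. The propagator is therefore defined pointwise off the diagonal as well as on it. In dimension one the regular distributions suffice exactly on the diagonal.

We have not proved the analogue of Theorem \ref{main}(iii) for $d=2$. The main case left open is $d=3$. There the renormalized self-intersection local time is no longer a random variable, see the discussion in \cite{GKR18}, so the first factor of \eqref{FKCD} would itself have to be constructed as a distribution. Our short-time estimate also breaks down, since the fourth power of the Green function is not locally integrable in three dimensions.

\end{document}
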